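\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\ides}{\mathsf{ides}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\thr}{\mathsf{thr}}
\newcommand{\gap}{\mathsf{gap}}
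\newcommand{\typ}{\mathsf{typ}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newenvironment{stats}{\begin{itemize}[leftmargin=*,label=$\triangleright$]}{\end{itemize}}

\title[B\'ona's theorem for words]{B\'ona's $1342$ theorem for words, growth rates of inversion sequences, and a restricted Eulerian distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'ona proved in 1997 that permutations avoiding $1342$ have an algebraic generating function. The same series counts the permutations avoiding $1423$ or $2413$. We extend his theorem to words: for each of these patterns, the generating function of the avoiding words, by length and alphabet size, is algebraic. The same holds for Cayley permutations and ordered set partitions. For $1342$ we find the series explicitly, and show that it is a binomial transform of the distribution of the $\ides$ statistic over $2413$-avoiding permutations. As a consequence, the inversion sequences avoiding any one of six patterns of length four have an algebraic growth rate.

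\smallskip
\noindent\textbf{2020MSC}. 05A05, 05A15, 05A16.
\end{abstract}

\maketitle

\section{Introduction}

The permutation patterns of length four fall into three Wilf classes. Gessel \cite{Ges1990} enumerated the class of $1234$ in 1990, and the class of $1324$ has not been enumerated to this day. For the third class, B\'ona \cite{Bon1997} found a link with planar maps and proved that
\begin{align}\label{eq:Bona}
\sum_{n\ge0}|\fS_n(1342)|x^n=\frac{32x}{1+20x-8x^2-(1-8x)^{3/2}}.
\end{align}
Here $\fS_n(\sigma)$ is the set of permutations of $[n]:=\{1,\ldots,n\}$ that \textit{avoid} $\sigma$, that is, have no subsequence order isomorphic to $\sigma$. Another proof of \eqref{eq:Bona} is due to Bloom and Elizalde \cite{BE2013}. By symmetry and a theorem of Stankova \cite{Sta1994}, later refined by Bloom \cite{Blo2014}, B\'ona's class consists of the ten patterns
\begin{align}\label{eq:ten}
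\{1342,2431,3124,4213\},\quad\{2413,3142\},\quad\{1423,2314,3241,4132\},
\end{align}
which we have grouped into orbits under reversal and complementation.

Pattern avoidance makes equally good sense when letters may repeat. Let $\bW_{n,k}(\sigma)$ be the set of $\sigma$-avoiding words of length $n$ over $[k]$. Let $\bC_{n,k}(\sigma)$ be the subset of \textit{Cayley permutations}, in which every letter of $[k]$ occurs. Recording the positions of each letter identifies them with the ordered set partitions of $[n]$ into $k$ blocks that avoid $\sigma^{-1}$ in the sense of \cite{GGHP2014}. We write
$$
\cC_\sigma(x,y):=\sum_{n,k\ge0}|\bC_{n,k}(\sigma)|x^ny^k,\qquad
\cW_\sigma(x,q):=\sum_{n,k\ge0}|\bW_{n,k}(\sigma)|x^nq^k.
$$
Choosing the set of letters that occur in a word gives
\begin{align}\label{eq:W-C}
\cW_\sigma(x,q)=\frac{1}{1-q}\,\cC_\sigma\Big(x,\frac{q}{1-q}\Big).
\end{align}

The enumeration of restricted words goes back to Burstein's thesis \cite{Bur1998}, which covers the patterns in $\fS_3$ and the monotone patterns; see also \cite{AAAHH2001} and the monograph \cite{HM2010}. Br\"and\'en and Mansour \cite{BM2005} showed that the generating function is rational for each fixed $k$, but the automaton behind this result depends on $k$. Jel\'{\i}nek and Mansour \cite{JM2009} classified the short patterns up to Wilf equivalence on words. In particular, all twelve patterns of Gessel's class remain equivalent on words, so they are covered by the monotone case.

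To our knowledge, no analog of \eqref{eq:Bona} has been found for words. The question was raised again in December 2026 by Song \cite[Problem~10.4]{Son2026}, whose problem includes the following.

\begin{problem}\label{prob}
Determine the generating function of the $\sigma$-avoiding Cayley permutations for $\sigma\in\fS_4$.
\end{problem}

This does not reduce to the permutation case by breaking ties. For instance, $2312$ avoids $2413$, but numbering its equal letters from left to right produces $2413$ itself. Moreover, words have no inverses, so the three orbits in \eqref{eq:ten} give three separate problems. Our first result handles all of them.

\begin{theorem}\label{th:alg}
Let $\sigma$ be any of the ten patterns in \eqref{eq:ten}. Then $\cC_\sigma(x,y)$ is algebraic over $\QQ(x,y)$, and $\cW_\sigma(x,q)$ is algebraic over $\QQ(x,q)$.
\end{theorem}

In each case we give an explicit system of functional equations that determines the series. This leaves $1324$ and its reverse as the only untreated patterns in Problem~\ref{prob}.

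For $1342$ we solve the equation, and the answer involves an Eulerian statistic. For $\pi$ a permutation of length $n$, consider
\begin{stats}
\item \textit{the number of \textbf{des}cents}: $\des(\pi):=|\{i\in[n-1]:\pi_i>\pi_{i+1}\}|$;
\item \textit{the number of \textbf{i}nverse \textbf{des}cents}: $\ides(\pi):=\des(\pi^{-1})$.
\end{stats}
Restricted Eulerian distributions often reappear among objects with repeated letters. Chern, Fu and Lin \cite{CFL2022} proved that $\ides$ over $\fS_n(3124,42153,24153)$, a subclass of one of B\'ona's classes, is equidistributed with the number of ascents over $0021$-avoiding inversion sequences. Here the distribution over a whole class of B\'ona appears. Let $r=r(x,t)$ be the power series in $x$ with zero constant term such that
\begin{align}\label{eq:r}
x=\frac{r(1-tr^2)}{(1+tr)(1+2r+tr^2)},
\end{align}
and put
\begin{align}\label{eq:A}
\cA(x,t)&:=\frac{(1-tr^2)(1+2r+tr^2)}{1+r}\\
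&\phantom{:}=1+x+(1+t)x^2+(1+4t+t^2)x^3+(1+11t+10t^2+t^3)x^4+\cdots.\notag
\end{align}

\begin{theorem}\label{th:explicit}
Let $\cA(x,t)$ be as in \eqref{eq:A}. Then
\begin{align}\label{eq:P-gf}
\sum_{n\ge0}x^n\sum_{\pi\in\fS_n(2413)}t^{\ides(\pi)}=\cA(x,t)
\end{align}
and, with $t=y/(1+y)$,
\begin{align}\label{eq:C-gf}
\cC_{1342}(x,y)=1+\frac{tx}{1-x}+\frac{t^2}{1-x}\bigg(\cA\Big(\frac{(1+y)x}{1-x},t\Big)-1\bigg).
\end{align}
\end{theorem}

Extracting coefficients with the help of \eqref{eq:W-C} gives an exact formula.

\begin{corollary}\label{cor:words}
Let $e_{m,d}$ be the number of $\pi\in\fS_m(2413)$ with $\ides(\pi)=d$. Then for $n,k\ge1$,
\begin{align}\label{eq:words}
|\bW_{n,k}(1342)|=1+\sum_{m=1}^{n}\sum_{d=0}^{k-2}e_{m,d}\binom{n}{m}\binom{m+k-2-d}{m}.
\end{align}
\end{corollary}

Finally, let $\bI_n(\sigma)$ be the set of $\sigma$-avoiding \textit{inversion sequences} $(e_1,\ldots,e_n)$, where $0\le e_i<i$. As is customary, their patterns are written with smallest letter $0$. The systematic study of length-four patterns in this setting was begun by Hong and Li \cite{HL2021}. We obtain the growth rates for six of these patterns.

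\begin{corollary}\label{cor:inv}
For $\sigma\in\{1320,3102,1302,2031,2130,3021\}$, the limit of $|\bI_n(\sigma)|^{1/n}$ exists and is an algebraic number. For $\sigma\in\{1320,3102\}$, it equals
\begin{align}\label{eq:rate}
\inf_{\substack{0<q<1\\ 0<r<q^{-1/2}}}\frac{1+3r+3qr^2+q(2q-1)r^3}{q(1-q)r(1-qr^2)}\approx25.7.
\end{align}
\end{corollary}

The proofs cut a word at an extreme letter. Since the two sides may share letters, the places where one side can be inserted in the other come in several types. For $2413$ and $1423$ the order of these types matters. We therefore record them in noncommuting variables, and then find a specialization with a single catalytic variable. The tools for handling the resulting equations are known: we use the quadratic method, as presented by Bousquet-M\'elou and Jehanne \cite{BJ2006}, and the algebraicity theorem quoted as Theorem~\ref{th:NY}.

\section{Permutations avoiding \texorpdfstring{$2413$}{2413} with inverse descents}

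A word of length $m$ has $m+1$ \textit{sites}, numbered $0,\ldots,m$, where site $i$ follows the first $i$ letters. A site of a $2413$-avoiding permutation is \textit{active} if no occurrence of $213$ has exactly one entry to the left of it. Equivalently, a new maximum may be inserted there without creating $2413$. We define
\begin{stats}
\item \textit{the number of \textbf{act}ive sites}: $\act(\pi)$, which is $1$ for the empty permutation.
\end{stats}
In this section, let
$$
F(u):=\sum_{n\ge1}x^n\sum_{\pi\in\fS_n(2413)}t^{\ides(\pi)}u^{\act(\pi)-1},\qquad A:=1+F(1).
$$

\begin{lemma}
We have
\begin{align}\label{eq:perm}
xu\big(1+tF(u)\big)\big(u+uF(u)-A\big)=A(u-1)F(u).
\end{align}
\end{lemma}

\begin{proof}
Write a nonempty permutation as $\pi=aQ_0\mu_1Q_1\cdots\mu_mQ_m$, where $\mu=\mu_1\cdots\mu_m$ consists of the entries smaller than $a$. Then $\pi$ avoids $2413$ if and only if
\begin{enumerate}[label=(\arabic*),leftmargin=*]
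\item $\mu$ and all the $Q_i$ avoid $2413$;
\item for $i<i'$, the entries of $Q_i$ are smaller than those of $Q_{i'}$;
\item $Q_i$ is empty unless site $i$ of $\mu$ is active.
\end{enumerate}
Indeed, (2) says that no occurrence starts with $a$, and it also excludes the occurrences with one or two entries in $\mu$. Condition (3) concerns those with three entries in $\mu$, and (1) takes care of the rest. Also, $\ides(\pi)=\ides(\mu)+\sum_i\ides(Q_i)+\varepsilon$, where $\varepsilon=1$ if $\mu$ is nonempty and $\varepsilon=0$ otherwise.

If all the $Q_i$ are empty, then $\act(\pi)=1+\act(\mu)$. Otherwise, let the last nonempty one, $Q$, occupy the $j$-th active site of $\mu$ from the right. A site lying after $a$ and before an entry of $\mu$ that precedes $Q$ is inactive. So the active sites of $\pi$ are site $0$, the active sites of $Q$, and the last $j-1$ active sites of $\mu$. With $G(u):=1+tF(u)$, summing over $j$ gives
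$$
F(u)=xuG(u)+xuF(u)\,\frac{uG(u)-AG(A)}{u-A}.
$$
At $u=1$ this reads $A-1=xAG(A)$. Eliminating $G(A)$ yields \eqref{eq:perm}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:P-gf}]
Let $\Psi(u,f):=xu(1+tf)(u+uf-A)-A(u-1)f$, so that $\Psi(u,F(u))=0$. The equation $\Psi_f(U,F(U))=0$ has the form $U=1+x(\cdots)$, and thus has a unique power series solution $U=1+x+O(x^2)$. Differentiating $\Psi(u,F(u))=0$ shows that $\Psi_u(U,F(U))=0$ as well.

Put $r:=F(U)$ and $m:=U+Ur-A$. Both are $x+O(x^2)$, so the two terms of $\Psi(U,r)$ are equal and nonzero. Dividing $\Psi_f=0$ and $\Psi_u=0$ by their common value, we get
$$
\frac{t}{1+tr}+\frac{U}{m}=\frac1r,\qquad \frac1U+\frac{1+r}{m}=\frac{1}{U-1}.
$$
The first relation gives $m=Ur(1+tr)$, and then the second gives $U=(1+2r+tr^2)/(1+r)$. Hence $A=U(1+r)-m=U(1-tr^2)$, which is \eqref{eq:A}. Finally, $\Psi(U,r)=0$ becomes \eqref{eq:r}.
\end{proof}

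\section{Words avoiding \texorpdfstring{$1342$}{1342}}\label{sec:1342}

For the rest of the paper, we abbreviate
$$
p:=\frac1{1-x},\qquad z:=\frac{x}{1-x},\qquad \eta:=1+\frac1y.
$$
A \textit{power} of a letter is a possibly empty word made of copies of it. The following objects allow different parts of a word to share letters.

\begin{definition}
A \textit{framed word} is a word over an alphabet $0<1<\cdots<d<\infty$, with $d\ge0$, in which each of $1,\ldots,d$ occurs. The letters $0$ and $\infty$ are optional, and count as ordinary letters in occurrences of patterns. A framed word of length $n$ has \textit{weight} $x^ny^d$.
\end{definition}

\begin{lemma}\label{le:frame}
Let $p\kappa$ be the total weight of the $\sigma$-avoiding framed words, where $\sigma\in\fS_4$. Then, with $t=y/(1+y)$,
\begin{align}\label{eq:frame}
\cC_\sigma(x,y)=1+tz+t^2p(\kappa-1).
\end{align}
\end{lemma}

\begin{proof}
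A nonempty framed word arises from a Cayley permutation by deciding whether to call its smallest letter $0$, and whether to call its largest letter $\infty$. Each renaming divides the weight by $y$. We cannot do both if there is only one distinct letter, and such words have total weight $yz$. Thus $p\kappa=1+\eta^2(\cC_\sigma-1)-z/y$, which is \eqref{eq:frame}.
\end{proof}

In this section we work with $2431$, the reverse of $1342$. For a framed word $w$, we define
\begin{stats}
\item \textit{the \textbf{thr}eshold}: $\thr(w)$, the largest letter that starts an occurrence of $132$ in $w$, or $0$ if there is none;
\item \textit{the number of \textbf{gap}s above the threshold}: $\gap(w):=d+1-\thr(w)$.
\end{stats}
Appending a letter to $w$ creates a new occurrence of $2431$ exactly when that letter is smaller than $\thr(w)$.

\begin{example}
For $w=2\,0\,4\,\infty\,3\,1$ we have $d=4$ and $\thr(w)=2$. The three gaps above the threshold are $(2,3)$, $(3,4)$ and $(4,\infty)$.
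\end{example}

Let $G(u)$ be the generating function of the $2431$-avoiding framed words, with $u$ marking $\gap$. Let $H(u)$ be the part coming from words that contain $\infty$. A framed word without $\infty$ is either a power of $0$, or is obtained from a word containing $\infty$ by renaming $\infty$ as $d+1$. Hence
\begin{align}\label{eq:GH}
G(u)=pu+(1+yu)H(u),\qquad G(1)=p\kappa.
\end{align}

\begin{lemma}
We have
\begin{align}\label{eq:H}
H(u)=zG(u)+x(1+yu)H(u)\,\frac{G(u)-G(\kappa)}{u-\kappa}-xH(u)\,\frac{G(\kappa)}{\kappa}.
\end{align}
\end{lemma}

\begin{proof}
Cut a framed word at its last $\infty$, as $w=L\infty R$. We regard $L$ as a framed word over the alphabet formed by $0$, $\infty$ and its own letters. Then $w$ avoids $2431$ if and only if $L$ and $R$ do, and
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item there are no letters $b>\ell>c$ with $\ell$ in $L$ and with $b$ preceding $c$ in $R$;
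\item no letter of $R$ is smaller than $\thr(L)$.
\end{enumerate}
Indeed, (1) says that no occurrence uses the displayed $\infty$. It also excludes the other occurrences with one or two letters in $L$, while (2) concerns those with three letters in $L$.

Let $s=\gap(L)$, and let $\thr(L)=v_0<v_1<\cdots<v_s=\infty$ be the top of the alphabet of $L$. For $0\le i<s$, cut $R$ just before its first letter exceeding $v_i$, or at its end if there is none. Under (1) and (2), this gives a factorization
$$
R=P_0P_1\cdots P_s.
$$
Here $P_0$ is a power of $v_0$. For $i\ge1$, the piece $P_i$ has its letters in $[v_{i-1},v_i]$ and does not start with $v_{i-1}$. Conversely, any such product satisfies (1) and (2), and determines its factors. Since $2431$ is not a direct sum, $R$ avoids it exactly when all the $P_i$ do.

For $i\ge1$, we view $P_i$ as a framed word, with $v_{i-1}$ and $v_i$ in the roles of $0$ and $\infty$. Leading zeros affect neither avoidance nor the threshold. So for $1\le i<s$ the choices of $P_i$ have total weight $\kappa$, and the nonempty ones are generated by $G(u)/p-u=(1+yu)H(u)/p$. As $P_s$ contains no $\infty$, its nonempty choices are generated by $yuH(u)/p$.

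If $P_1,\ldots,P_s$ are empty, then $\gap(w)=s$. Otherwise, let $P_j$ be the last nonempty piece, and let $b$ be its first letter. Either $v_{j-1}=0$, or $v_{j-1}\infty b$ is an occurrence of $132$. So $\thr(w)\ge v_{j-1}$. An occurrence of $132$ that starts with a letter larger than $v_{j-1}$ must end in $R$. Its first letter then lies strictly between $v_{j-1}$ and $v_j$, and the whole occurrence lies in $P_j$. Therefore $\gap(w)=\gap(P_j)+s-j$.

The displayed $\infty$ and $P_0$ together have weight $xp$. Thus the weight of $L$ is multiplied by
$$
xp\bigg(u^s+\frac{(1+yu)H(u)}{p}\sum_{j=1}^{s}\kappa^{j-1}u^{s-j}-\frac{H(u)}{p}\,\kappa^{s-1}\bigg),
$$
and summing over $L$ gives \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:C-gf}]
Let $g=g(u):=G(u)/p$ and $\beta:=zg(\kappa)/\kappa$. By \eqref{eq:GH}, equation \eqref{eq:H} becomes
\begin{align}\label{eq:g}
\frac{(1+\beta)(g-u)}{1+yu}=zg+(g-u)\,\frac{zg-\beta\kappa}{u-\kappa}.
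\end{align}
At $u=1$ we have $g=\kappa$, and \eqref{eq:g} gives $1+\beta+y\beta\kappa=\kappa$. After multiplying \eqref{eq:g} by $(u-\kappa)(1+yu)$, this relation removes $\beta$ and leaves $\Phi(u,g(u))=0$, where
$$
\Phi(u,g):=z(1+yu)g(g-\kappa)-\kappa(u-1)(g-u).
$$

As before, there is a unique power series $U$ with $\Phi_g(U,g(U))=0$, and it also satisfies $\Phi_u(U,g(U))=0$. Write $g_0:=g(U)$ and $r:=U-1$. Each of $r$, $g_0-U$ and $g_0-\kappa$ is $(1+y)x+O(x^2)$, and so is nonzero. Note also that $1+yU=(1+y)(1+tr)$. Dividing by the common value of the two terms of $\Phi(U,g_0)$, we obtain
$$
\frac{t}{1+tr}=\frac1r-\frac1{g_0-U},\qquad \frac1{g_0}+\frac1{g_0-\kappa}=\frac1{g_0-U}.
$$
The first relation gives $g_0=1+2r+tr^2$. The second gives $g_0-\kappa=g_0(g_0-U)/U$, that is,
$$
\kappa=\frac{g_0(2U-g_0)}{U}=\frac{(1-tr^2)(1+2r+tr^2)}{1+r}.
$$
Then $\Phi(U,g_0)=0$ yields
$$
(1+y)z=\frac{\kappa rU}{(1+tr)g_0^2}=\frac{r(1-tr^2)}{(1+tr)(1+2r+tr^2)}.
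$$
Comparing with \eqref{eq:r} and \eqref{eq:A}, we find $\kappa=\cA((1+y)z,t)$. Now \eqref{eq:C-gf} follows from Lemma~\ref{le:frame}.
\end{proof}

In particular, Theorem~\ref{th:alg} holds for the first orbit in \eqref{eq:ten}.

\section{Words avoiding \texorpdfstring{$2413$}{2413}}\label{sec:2413}

For the other two orbits we need systems of equations. Given a series $F$ in $x$ whose coefficients are polynomials in $v$, write $F(0)$ for its value at $v=0$, and
$$
\Delta F:=\frac{F-F(0)}{v}.
$$
The following result is a consequence of Popescu's approximation theorem \cite{Pop1986}. It is stated, with an effective proof, by Notarantonio and Yurkevich \cite{NY2023}. The case $m=1$ is treated in \cite{BJ2006}.

\begin{theorem}\label{th:NY}
Let $\KK$ be a field of characteristic zero. Suppose that $F_1,\ldots,F_m\in\KK[v][[x]]$ satisfy
\begin{align}\label{eq:NY}
F_i=f_i(v)+x\,Q_i(x,v,F_1,\ldots,F_m,\Delta F_1,\ldots,\Delta F_m)\qquad(1\le i\le m),
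\end{align}
where the $f_i$ and $Q_i$ are polynomials over $\KK$. Then every $F_i$ is algebraic over $\KK(x,v)$.
\end{theorem}

We take $\KK=\QQ(y)$. The $Q_i$ may also involve $F_j(0)=F_j-v\Delta F_j$. They may involve $p$ and $z=xp$ too, since $p=1+xp$ can be added to the system.

Let $w$ be a $2413$-avoiding framed word. The \textit{shadow} of an occurrence $bca$ of $231$ is the open interval $(b,c)$. Appending a letter creates $2413$ exactly when that letter lies in a shadow. Let $\infty=v_0>v_1>\cdots>v_s=0$ be the letters of the alphabet that lie in no shadow. Each \textit{zone} $(v_i,v_{i-1})$ has one of three types:
\begin{itemize}[leftmargin=2em]
\item[$\sO$:] it meets no shadow, and so contains no letter;
\item[$\sA$:] it is covered by shadows and contains no letter;
\item[$\sB$:] it is covered by shadows and contains a letter.
\end{itemize}
We treat $\sO,\sA,\sB$ as noncommuting variables, and define
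\begin{stats}
\item \textit{the \textbf{typ}e}: $\typ(w):=\sT_1\cdots\sT_s$, where $\sT_i$ is the type of $(v_i,v_{i-1})$.
\end{stats}

\begin{example}
The word $w=3\,\infty\,4\,1\,2\,0$ has shadows $(3,\infty)$, $(3,4)$ and $(1,2)$. Thus $\typ(w)=\sB\sO\sA\sO$.
\end{example}

Let $G$ be the sum of $\typ(w)$ over the $2413$-avoiding framed words, each taken with its weight. Let $H$ be the part coming from words that contain $\infty$. As in \eqref{eq:GH}, the words without $\infty$ contribute $\sO(p+yH)$; we denote their total weight by $e$. Define $g_\sO,g_\sA,g_\sB$ by
\begin{align}\label{eq:G2}
G=\sO(p+yH)+H=\sO g_\sO+\sA g_\sA+\sB g_\sB.
\end{align}
Let $\sO m_\sO$ and $\sA m_\sA$ be the parts of $g_\sO+g_\sA$ that begin with $\sO$ and $\sA$, respectively. With $\kappa$ as in Lemma~\ref{le:frame} and $b:=1/(1-z)$, set
\begin{align}\label{eq:dn}
\begin{aligned}
d_\sO&:=\kappa,& d_\sA&:=b,& d_\sB&:=p,\\
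n_\sO&:=G/p-\sO=(1-x)(1+y\sO)H,\qquad& n_\sA&:=zb\,\sA,\qquad& n_\sB&:=z.
\end{aligned}
\end{align}
Finally, let $\delta$ be the linear map given by
$$
\delta(\sT_1\cdots\sT_s):=\sum_{j=1}^{s}d_{\sT_1}\cdots d_{\sT_{j-1}}\,n_{\sT_j}\,\sT_{j+1}\cdots\sT_s,
$$
and put
\begin{align}\label{eq:DJ}
D:=eg_\sO+p(g_\sA+g_\sB),\qquad J:=n_\sO m_\sO+n_\sA m_\sA.
\end{align}

\begin{lemma}\label{le:2413}
We have
\begin{align}\label{eq:H2}
H=x\sO(p+yH)g_\sO+z(\sA g_\sA+\sB g_\sB)+z(\sA-\sB)J+x\sB\,\delta(D).
\end{align}
Moreover, the total weight of the words counted by $H$ is the value of $xD$ at $(\sO,\sA,\sB)=(d_\sO,d_\sA,d_\sB)$.
\end{lemma}

\begin{proof}
Again cut at the last $\infty$, as $w=L\infty R$. Sorting the occurrences as in Section~\ref{sec:1342}, we see that $w$ avoids $2413$ if and only if $L$ and $R$ do, and
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item there are no letters $a<\ell<c$ with $\ell$ in $L$ and with $a$ preceding $c$ in $R$;
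\item no letter of $R$ lies in a shadow of $L$.
\end{enumerate}
Let $v_0>\cdots>v_s$ and $\sT_1\cdots\sT_s$ refer to $L$. For $1\le i<s$, cut $R$ just before its first letter smaller than $v_i$, or at its end if there is none. This shows that (1) and (2) hold if and only if $R=P_1\cdots P_s$, where $P_i$ has its letters in $[v_i,v_{i-1}]$, does not start with $v_{i-1}$, and obeys the following rules. If $\sT_i=\sA$, then $P_i$ uses only $v_i$ and $v_{i-1}$. If $\sT_i=\sB$, then (1) further forces $P_i$ to be a power of $v_i$. The factorization is unique. Since $2413$ is not a skew sum, $R$ avoids it exactly when all the $P_i$ do.

Leading copies of $\infty$ in a framed word affect neither avoidance nor the type. So for $i\ge2$, the choices of $P_i$ have total weight $d_{\sT_i}$. The piece $P_1$ contains no $\infty$. Its choices have total weight $e$ if $\sT_1=\sO$, and $p$ otherwise. This proves the second assertion.

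It remains to find $\typ(w)$. The shadows of $w$ that are not shadows of $L$ come from occurrences of $231$ that end in $R$. There are two cases.

\textbf{(1).}~\textit{$P_2,\ldots,P_s$ are empty.} Such an occurrence starts with a letter in $(v_1,\infty)$. If $\sT_1=\sO$, it lies in $P_1$, and $\typ(w)=\typ(P_1)\sT_2\cdots\sT_s$. Otherwise, $\typ(w)=\typ(L)$. This gives the first two terms of \eqref{eq:H2}.

\textbf{(2).}~\textit{The last nonempty piece is $P_j$, with $j\ge2$.} The letters $v_{j-1}$, $\infty$ and the first letter of $P_j$ form a $231$, so $(v_{j-1},\infty)$ is a shadow. All new shadows lie above $v_j$. There are two subcases.

\textbf{(2a).}~\textit{$\sT_j\ne\sB$.} An occurrence that starts with a letter in $(v_j,v_{j-1})$ lies in $P_j$. So $\typ(w)$ consists of the type of the zone $(v_{j-1},\infty)$, followed by $\typ(P_j)$ if $\sT_j=\sO$ or by $\sA$ if $\sT_j=\sA$, and then by $\sT_{j+1}\cdots\sT_s$. Summed over the nonempty $P_j$, the middle factor is $n_{\sT_j}$.

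\textbf{(2b).}~\textit{$\sT_j=\sB$.} Now $L$ has a letter $\ell\in(v_j,v_{j-1})$, and $\ell\infty v_j$ is a $231$. So all of $(v_j,\infty)$ is covered, and $\typ(w)=\sB\sT_{j+1}\cdots\sT_s$. The nonempty $P_j$ have total weight $z=n_\sB$.

If the first zone of $w$ always had type $\sB$, then Case (2) would contribute $x\sB\,\delta(D)$. It has type $\sA$ instead exactly when $j=2$, neither $\sT_1$ nor $\sT_2$ is $\sB$, and $P_1$ is a power of $v_1$. The correction for these words is $xp(\sA-\sB)J$.
\end{proof}

Put $h:=x(p+yH)g_\sO$. Comparing first letters in \eqref{eq:G2} and \eqref{eq:H2}, we get
\begin{align}\label{eq:sys-a}
\left\{
\begin{aligned}
H&=\sO h+\sA g_\sA+\sB g_\sB,\\
g_\sO&=p+zg_\sO+yH(1+xg_\sO),\\
g_\sA&=z(g_\sA+J),\\
g_\sB&=z(g_\sB-J)+x\,\delta(D).
\end{aligned}
\right.
\end{align}
Note that $n_\sO=\sO(g_\sO/p-1)+(\sA g_\sA+\sB g_\sB)/p$. Adding the two middle equations and comparing first letters once more gives
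\begin{align}\label{eq:sys-b}
\left\{
\begin{aligned}
m_\sO&=yh(1+xg_\sO)+xg_\sO m_\sO,\\
m_\sA&=yg_\sA(1+xg_\sO)+xg_\sA m_\sO+zb\,m_\sA.
\end{aligned}
\right.
\end{align}

The map $\delta$ depends on the order of the letters, so we cannot simply let them commute. Instead, we choose values for them that make the sum defining $\delta$ telescope.

\begin{proof}[Proof of Theorem \ref{th:alg} for $2413$]
Each $n_\sT$ is divisible by $x$, and its coefficients are polynomials in $\sO,\sA,\sB$. Hence there are unique series $f_\sO,f_\sA,f_\sB\in\KK[v][[x]]$ with
\begin{align}\label{eq:sys-c}
f_\sT=d_\sT-v\,n_\sT(f_\sO,f_\sA,f_\sB)\qquad(\sT\in\{\sO,\sA,\sB\}).
\end{align}
Substitute $f_\sT$ for $\sT$ everywhere, keeping the names of the series. Then $n_\sT$ becomes $(d_\sT-f_\sT)/v$, and $\delta(\sT_1\cdots\sT_s)$ becomes
$$
\frac{d_{\sT_1}\cdots d_{\sT_s}-f_{\sT_1}\cdots f_{\sT_s}}{v}.
$$
Since $f_\sT(0)=d_\sT$, this means that $\delta(D)$ becomes $-\Delta D$. Furthermore, the second assertion of Lemma~\ref{le:2413} and \eqref{eq:G2} give
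\begin{align}\label{eq:sys-d}
e=p+xyD(0),\qquad \kappa=1+x(1-x)(1+y)D(0).
\end{align}

Take \eqref{eq:sys-a}--\eqref{eq:sys-d}, the definition of $D$, and the relations $p=1+xp$ and $b=1+xpb$. Regard $h$, $J$ and the $n_\sT$ as abbreviations. This is a polynomial system with one equation for each of
$$
p,\ b,\ g_\sA,\ g_\sB,\ H,\ g_\sO,\ m_\sO,\ m_\sA,\ e,\ \kappa,\ D,\ f_\sO,\ f_\sA,\ f_\sB.
$$
The expression for $h$ and the right-hand sides for $g_\sA$ and $g_\sB$ are multiples of $x$. After substituting them, so is the right-hand side for $H$. Continuing along the list and substituting the earlier right-hand sides brings every equation into the form \eqref{eq:NY}. By Theorem~\ref{th:NY}, $\kappa$ is algebraic over $\QQ(x,y,v)$. As it does not involve $v$, it is algebraic over $\QQ(x,y)$. We conclude by Lemma~\ref{le:frame} and \eqref{eq:W-C}.
\end{proof}

\section{Words avoiding \texorpdfstring{$1423$}{1423}}

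Here we work with $2314$, the reverse complement of $1423$, and cut along the value of the first letter. Write $\cC=\cC_{2314}(x,y)$ and
\begin{align}\label{eq:alpha}
\alpha:=1+\eta(\cC-1),\qquad h:=\alpha-p,\qquad \gamma:=p+\eta h.
\end{align}
The $2314$-avoiding framed words without $0$ have total weight $\alpha$, and so do those without $\infty$. Among the latter, the words with a nonzero letter have total weight $h$.

A site of a word is a \textit{cut} if no letter to its left is larger than a letter to its right. With $\sC,\sN$ noncommuting variables, we define for a word $P$ of length $m$
\begin{stats}
\item \textit{the \textbf{cut} word}: $\cut(P):=\sT_0\cdots\sT_{m-1}$, where $\sT_i=\sC$ if site $i$ is a cut of $P$, and $\sT_i=\sN$ otherwise.
\end{stats}

\begin{definition}
A \textit{marked word} is a pair $(P,S)$ such that $PS$ is a $2314$-avoiding framed word without $0$, and $P$ avoids $231$ and contains no $\infty$. Its weight is that of $PS$.
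\end{definition}

Let $Z$ be the sum of $\cut(P)$ over all marked words $(P,S)$, each taken with its weight. Two variants will be needed. Putting $\infty$ at the front of $S$ does not affect the conditions, so the marked words in which $S$ does not start with $\infty$ are generated by $Z/p$. If we allow the letter $0$ in the definition, the series becomes
$$
M:=p+\eta(Z-p),
$$
where the term $p$ accounts for the powers of $\infty$.

Write a nonempty word as
\begin{align}\label{eq:dec}
w=a\,Q_0\,\mu_1\,Q_1\cdots\mu_m\,Q_m,
\end{align}
where $\mu_1,\ldots,\mu_m$ are the letters smaller than $a$. We call these letters \textit{low}, and those larger than $a$ \textit{high}. A piece $Q_i$ is \textit{high} if it contains a high letter.

\begin{lemma}\label{le:struct}
Suppose that none of $Q_{j+1},\ldots,Q_m$ is high. Then $w$ avoids $2314$ provided that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
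\item each $Q_i$ avoids $2314$, and for $i<i'$ no high letter of $Q_i$ is smaller than a high letter of $Q_{i'}$;
\item $(\mu_1\cdots\mu_j,\ \mu_{j+1}Q_{j+1}\cdots\mu_mQ_m)$ is a marked word once $a$ is renamed $\infty$;
\item for $i<j$, the piece $Q_i$ contains $a$ only if site $i$ is a cut of $\mu_1\cdots\mu_j$.
\end{enumerate}
Conversely, if $w$ avoids $2314$ then \textup{(a)} holds, and so do \textup{(b)} and \textup{(c)} when $Q_j$ is high.
\end{lemma}

\begin{proof}
Two increasing high letters in different pieces form a $2314$ with the initial $a$ and a low letter between them. If $Q_j$ is high and $w$ avoids $2314$, then the letters at most $a$ that precede $Q_j$ avoid $231$. The converse statement follows from these two facts.

Now assume (a)--(c), and suppose that $w$ has an occurrence of $2314$. We consider its number of low letters. If there is none, its first, second and fourth letters are high and increasing. They lie in one piece, and so does the whole occurrence, against (a). If there is one, it separates two increasing high letters, against (a). If there are two, they are the first and third letters, and the fourth is high. By (a), the second letter is $a$, against (c). If there are three, then either the fourth letter lies in some $Q_i$ with $i\le j$, or the occurrence lies in the word of (b). Both contradict (b), as does an occurrence with four low letters.
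\end{proof}

Let us count the choices of the pieces. For two successive high pieces, the smallest high letter of the first is either larger than the largest letter of the second, or equal to it. This choice gives a factor $\eta$, which we attach to the first piece. If $Q_j$ is the last high piece, its choices therefore have total weight $h$. For $i<j$, the choices of $Q_i$ have total weight $p+\eta h=\gamma$ if site $i$ is a cut of $\mu_1\cdots\mu_j$, and $1+\eta(\cC-1)=\alpha$ otherwise.

We use a subscript $*$ for the substitution $(\sC,\sN)=(\gamma,\alpha)$. The nonempty Cayley permutations with no high piece have total weight $xy\alpha$. Hence $\cC=1+xy(\alpha+hZ_*/p)$, or
\begin{align}\label{eq:alpha-eq}
\alpha=1+x(1+y)\big(\alpha+(1-x)hZ_*\big).
\end{align}

We use a superscript $\sharp$ for the substitution $(\sC,\sN)\mapsto(\sN/(1-x\sN),\sN)$. For $\sT\in\{\sC,\sN\}$, let $Y_\sT$ be the image of $Z$ under the linear map
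\begin{align}\label{eq:Y}
\sT_0\cdots\sT_{j-1}\ \longmapsto\ \sum_{f:\ \sT_f=\sT}(\sT_0\cdots\sT_{f-1})^\sharp\,(\sT_{f+1}\cdots\sT_{j-1})_*.
\end{align}
Then $Z^\sharp$, $Y_\sC$ and $Y_\sN$ do not involve $\sC$, and neither do
\begin{align}\label{eq:Lambda}
\Lambda_1:=xy(1-x)\big(Z^\sharp+\eta hY_\sC\big),\qquad \Lambda_2:=xy(1-x)\eta hY_\sN.
\end{align}

\begin{lemma}
We have
\begin{align}\label{eq:Z}
Z=\alpha+\sC\,(\Lambda_1M+\Lambda_2Z).
\end{align}
\end{lemma}

\begin{proof}
The marked words with $P$ empty contribute $\alpha$. Otherwise, decompose $w=PS$ as in \eqref{eq:dec}, and let $f$ be the number of low letters in $P$. Then
$$
P=a\,P^-P^+,\qquad P^-=Q_0\mu_1\cdots Q_{f-1}\mu_f,
$$
where $P^+$ is a prefix of $Q_f$. A high letter followed by a low letter forms a $231$ with the initial $a$. It follows that $P$ avoids $231$ if and only if
\begin{enumerate}[label=(\arabic*),leftmargin=*]
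\item $\mu_1\cdots\mu_f$ and $P^+$ avoid $231$;
\item for $i<f$, the piece $Q_i$ is a power of $a$, and is empty unless site $i$ is a cut of $\mu_1\cdots\mu_f$.
\end{enumerate}
In that case, $\cut(P)=\sC\,\sN^{|P^-|}\cut(P^+)$. The initial $a$ contributes $xy\,\sC$. For $i<f$, the factor $Q_i\mu_{i+1}$ contributes $\sN/(1-x\sN)$ if $Q_i$ may be any power of $a$, and $\sN$ if it must be empty. The weight of the low letters is carried by the marked word in (b). There are two cases.

\textbf{(1).}~\textit{No piece after $Q_f$ is high.} Apply Lemma~\ref{le:struct} with $j=f$. As $P$ avoids $231$, conditions (b) and (c) are necessary even if $Q_f$ is not high. The marked word in (b) and the pieces $Q_0,\ldots,Q_{f-1}$ are generated by $Z^\sharp/p$. The piece $Q_f$ with its prefix $P^+$ is generated by $M$, with $a$ in the role of $0$. This case contributes
$$
xy(1-x)\,\sC Z^\sharp M.
$$

\textbf{(2).}~\textit{The last high piece is $Q_j$, with $j>f$.} For $i<f$, condition (c) allows $Q_i$ to be nonempty only at the cuts of $\mu_1\cdots\mu_j$, and these are also cuts of $\mu_1\cdots\mu_f$. The pieces $Q_i$ with $f<i<j$ have weights $\gamma$ or $\alpha$, and $Q_j$ has weight $h$. So everything except the initial $a$ and $Q_f$ is generated by $hY_\sT/p$, where $\sT$ records whether site $f$ is a cut of $\mu_1\cdots\mu_j$.

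If $\sT=\sC$, then $Q_f$ with its prefix is generated by $M$. If $\sT=\sN$, it cannot contain $a$, and is generated by $Z$. One more factor $\eta$ is needed. If $Q_f$ is high, it joins $Q_f$ to the next high piece. If not, it decides whether the largest letter of the next high piece is $\infty$. This case contributes
$$
xy(1-x)\eta h\,\sC\,(Y_\sC M+Y_\sN Z).
$$
Adding the contributions gives \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:alg} for $1423$]
Substitute $\sN=\alpha+v$ in $Z^\sharp$, $Y_\sC$, $Y_\sN$, $\Lambda_1$ and $\Lambda_2$, keeping their names. Let $k$ be the resulting value of $\sN/(1-x\sN)$. Then $(\Lambda_i)_*=\Lambda_i(0)$. The map \eqref{eq:Y} sends $\Lambda_i$ to $0$ for $\sT=\sC$, and to $\Delta\Lambda_i$ for $\sT=\sN$. Applying the substitutions $*$ and $\sharp$ and the two maps \eqref{eq:Y} to \eqref{eq:Z}, we obtain
\begin{align}\label{eq:sys-1423}
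\left\{
\begin{aligned}
k&=(\alpha+v)(1+xk),\\
Z_*&=\alpha+\gamma\big(\Lambda_1(0)M_*+\Lambda_2(0)Z_*\big),\\
Z^\sharp&=\alpha+k\big(\Lambda_1M^\sharp+\Lambda_2Z^\sharp\big),\\
Y_\sC&=\Lambda_1(0)M_*+\Lambda_2(0)Z_*+k(\eta\Lambda_1+\Lambda_2)Y_\sC,\\
Y_\sN&=k\big(M_*\,\Delta\Lambda_1+Z_*\,\Delta\Lambda_2\big)+k(\eta\Lambda_1+\Lambda_2)Y_\sN.
\end{aligned}
\right.
\end{align}
Here $M_*=p+\eta(Z_*-p)$ and $M^\sharp=p+\eta(Z^\sharp-p)$. Adjoin \eqref{eq:alpha-eq} and $p=1+xp$, and regard $h$, $\gamma$, $\Lambda_1$ and $\Lambda_2$ as abbreviations. This is a polynomial system for
$$
p,\ \alpha,\ k,\ Z_*,\ Z^\sharp,\ Y_\sC,\ Y_\sN.
$$
By \eqref{eq:Lambda}, each of $\Lambda_i$, $\Lambda_i(0)$ and $\Delta\Lambda_i$ is $x$ times a polynomial in $x$, $v$, these unknowns and their images under $\Delta$. So the system takes the form \eqref{eq:NY} once we substitute \eqref{eq:alpha-eq} for $\alpha$ on the right. By Theorem~\ref{th:NY}, $\alpha$ is algebraic over $\QQ(x,y)$, and hence so is $\cC$. This completes the proof of Theorem~\ref{th:alg}.
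\end{proof}

\begin{remark}
The systems of Section~\ref{sec:2413} and of this section can be solved by iteration. For instance, \eqref{eq:sys-1423} gives $Z_*=1+(1+2y)x+(1+8y+7y^2)x^2+\cdots$, and then
$$
[x^4]\,\cC_{2314}(x,y)=y+14y^2+36y^3+23y^4.
$$
This counts all Cayley permutations of length four except $2314$, as it should.
\end{remark}

\section{Growth rates of inversion sequences}

The six patterns of Corollary~\ref{cor:inv} are the members of \eqref{eq:ten} that are not direct sums. For such patterns, the direct sum argument of Arratia \cite{Arr1999} lets us pass from words to inversion sequences.

\begin{lemma}\label{le:growth}
Let $\sigma$ be one of these six patterns. Then
$$
\lambda_\sigma:=\lim_{n\to\infty}|\bW_{n,n}(\sigma)|^{1/n}=\lim_{n\to\infty}|\bI_n(\sigma)|^{1/n}
$$
exists and is finite. Moreover, $1/\lambda_\sigma$ is the supremum of $xq$ over the positive pairs $(x,q)$ at which $\cW_\sigma$ converges.
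\end{lemma}

\begin{proof}
Write $w_{n,k}=|\bW_{n,k}(\sigma)|$. A direct sum of $\sigma$-avoiding words avoids $\sigma$, so $w_{n+n',k+k'}\ge w_{n,k}w_{n',k'}$. Hence, for $n,k\ge1$, the limit
$$
\psi(n,k):=\lim_{j\to\infty}\frac1j\log w_{jn,jk}
$$
exists and is at least $\log w_{n,k}$. It is finite because the algebraic series $\cW_\sigma$ converges near the origin. In particular, the first limit exists and equals $\exp\psi(1,1)$.

Clearly $|\bI_n(\sigma)|\le w_{n,n}$. In the other direction, follow $m$ zeros by $j$ avoiding words of length $m$, the $i$-th of them over the letters $(i-1)m+1,\ldots,im$. This gives $|\bI_{(j+1)m}(\sigma)|\ge w_{m,m}^j$. Also, $|\bI_n(\sigma)|$ is nondecreasing, since we may append the entry $n$. Letting $j$ and then $m$ tend to infinity shows that the second limit is $\lambda_\sigma$.

If $\cW_\sigma$ converges at $(x,q)$, then $\lambda_\sigma xq\le1$. On the other hand, $\psi$ is homogeneous and superadditive, so it extends to a concave homogeneous function on the open quadrant. A supporting linear form at $(1,1)$ provides $x_0,q_0>0$ with $w_{n,k}\le x_0^{-n}q_0^{-k}$ for $n,k\ge1$, and with $x_0q_0=1/\lambda_\sigma$. As $w_{1,k}=k$, we have $q_0<1$. Thus $\cW_\sigma$ converges whenever $0<x<x_0$ and $0<q<q_0$.
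\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inv}]
By Theorem~\ref{th:alg} and Lipshitz's theorem on diagonals \cite{Lip1988}, the series $\sum_nw_{n,n}x^n$ satisfies a linear differential equation with coefficients in $\QQ[x]$. By Pringsheim's theorem, $1/\lambda_\sigma$ is a singularity of this series. So it is a root of the leading coefficient, and $\lambda_\sigma$ is algebraic.

For the explicit value, fix $0<q<1$, and let $\rho(q)$ be the maximum of the right-hand side of \eqref{eq:r}, with $t=q$, over $0<r<q^{-1/2}$. The series $r(x,q)$ has nonnegative coefficients and radius of convergence $\rho(q)$; see \cite[Proposition~IV.5]{FS2009}. We claim that $\cA(x,q)$ has the same radius. It has nonnegative coefficients and is analytic along $[0,\rho(q))$, so its radius is at least $\rho(q)$. Next, \eqref{eq:r} and \eqref{eq:A} give
$$
\frac1{\cA(x,q)}=\frac1{1-qr^2}-x\Big(\frac{1+qr}{1-qr^2}\Big)^2,
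$$
and by \eqref{eq:r} the partial derivative of the right-hand side in $r$ vanishes. Hence
$$
-\frac{\partial}{\partial x}\,\frac1{\cA(x,q)}=\Big(\frac{1+qr}{1-qr^2}\Big)^2.
$$
This series dominates $2qr$ coefficientwise, so it has a singularity in $(0,\rho(q)]$. That would be impossible if $\cA(x,q)$ had a larger radius, and the claim follows.

By \eqref{eq:W-C} and \eqref{eq:C-gf}, the radius of convergence $x(q)$ of $\cW_{1342}(x,q)$ is therefore given by
$$
\frac{x(q)}{(1-x(q))(1-q)}=\rho(q).
$$
Both $1320$ and $3102$ lie in the orbit of $1342$. For them, Lemma~\ref{le:growth} yields
$$
\lambda_\sigma=\inf_{0<q<1}\frac1q\Big(1+\frac{1}{(1-q)\rho(q)}\Big),
$$
which is \eqref{eq:rate}.
\end{proof}

\section{Conclusion}

For $2413$ and $1423$ we have proved algebraicity and given systems that determine the series, but we have not found parametrizations like \eqref{eq:r} and \eqref{eq:A}. Our method says nothing about $1324$, where counting words would include counting permutations.

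Formula \eqref{eq:words} came from solving two different equations and finding the same series. Its inner sum has a direct meaning. The number
$$
\sum_{d=0}^{k-2}e_{m,d}\binom{m+k-2-d}{m}
$$
counts the words of length $m$ over $[k-1]$ that avoid $2413$ after their equal letters are numbered from left to right. These are the words that avoid both $2413$ and $2312$.

\begin{problem}
Find a bijection between $\bW_{n,k}(1342)$ and the words in $[k]^n$ that avoid both $2413$ and $2312$ after all copies of $k$ are deleted.
\end{problem}

Finally, Fu, Lin and Zeng \cite{FLZ2018} raised the question of real-rootedness for the descent polynomials of $\fS_n(2413,3142)$. It is natural to ask the same about the distribution in \eqref{eq:P-gf}.

\begin{problem}
Does the polynomial $[x^n]\cA(x,t)$ have only real zeros for every $n$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AAAHH2001}
M.~H.~Albert, R.~E.~L.~Aldred, M.~D.~Atkinson, C.~Handley, and D.~Holton, Permutations of a multiset avoiding permutations of length 3, \textit{European J. Combin.} \textbf{22} (2001), 1021--1031.

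\bibitem{Arr1999}
R.~Arratia, On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern, \textit{Electron. J. Combin.} \textbf{6} (1999), N1.

\bibitem{Blo2014}
J.~Bloom, A refinement of Wilf-equivalence for patterns of length 4, \textit{J. Combin. Theory Ser. A} \textbf{124} (2014), 166--177.

\bibitem{BE2013}
J.~Bloom and S.~Elizalde, Pattern avoidance in matchings and partitions, \textit{Electron. J. Combin.} \textbf{20} (2013), no.~2, P5.

\bibitem{Bon1997}
M.~B\'ona, Exact enumeration of 1342-avoiding permutations: a close link with labeled trees and planar maps, \textit{J. Combin. Theory Ser. A} \textbf{80} (1997), 257--272.

\bibitem{BJ2006}
M.~Bousquet-M\'elou and A.~Jehanne, Polynomial equations with one catalytic variable, algebraic series and map enumeration, \textit{J. Combin. Theory Ser. B} \textbf{96} (2006), 623--672.

\bibitem{BM2005}
P.~Br\"and\'en and T.~Mansour, Finite automata and pattern avoidance in words, \textit{J. Combin. Theory Ser. A} \textbf{110} (2005), 127--145.

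\bibitem{Bur1998}
A.~Burstein, \textit{Enumeration of words with forbidden patterns}, Ph.D. thesis, University of Pennsylvania, 1998.

\bibitem{CFL2022}
S.~Chern, S.~Fu, and Z.~Lin, Burstein's permutation conjecture, Hong and Li's inversion sequence conjecture, and restricted Eulerian distributions, arXiv preprint (2022).

\bibitem{FS2009}
P.~Flajolet and R.~Sedgewick, \textit{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{FLZ2018}
S.~Fu, Z.~Lin, and J.~Zeng, On two unimodal descent polynomials, \textit{Discrete Math.} \textbf{341} (2018), 2616--2626.

\bibitem{Ges1990}
I.~M.~Gessel, Symmetric functions and P-recursiveness, \textit{J. Combin. Theory Ser. A} \textbf{53} (1990), 257--285.

\bibitem{GGHP2014}
A.~Godbole, A.~Goyt, J.~Herdan, and L.~Pudwell, Pattern avoidance in ordered set partitions, \textit{Ann. Comb.} \textbf{18} (2014), 429--445.

\bibitem{HM2010}
S.~Heubach and T.~Mansour, \textit{Combinatorics of Compositions and Words}, CRC Press, 2010.

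\bibitem{HL2021}
L.~Hong and R.~Li, Length-four pattern avoidance in inversion sequences, arXiv:2112.15081.

\bibitem{JM2009}
V.~Jel\'{\i}nek and T.~Mansour, Wilf-equivalence on $k$-ary words, compositions, and partitions, \textit{Electron. J. Combin.} \textbf{16} (2009), R58.

\bibitem{Lip1988}
L.~Lipshitz, The diagonal of a D-finite power series is D-finite, \textit{J. Algebra} \textbf{113} (1988), 373--378.

\bibitem{NY2023}
H.~Notarantonio and S.~Yurkevich, Effective algebraicity for solutions of systems of functional equations with one catalytic variable, \textit{S\'em. Lothar. Combin.} \textbf{89B} (2023).

\bibitem{Pop1986}
D.~Popescu, General N\'eron desingularization and approximation, \textit{Nagoya Math. J.} \textbf{104} (1986), 85--115.

\bibitem{Son2026}
S.~Song, Length-four pattern avoidance in Cayley permutations via combinatorial species, arXiv:2612.04388.

\bibitem{Sta1994}
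Z.~Stankova, Forbidden subsequences, \textit{Discrete Math.} \textbf{132} (1994), 291--316.

\end{thebibliography}

\end{document}
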